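# The Exact Threshold for Locally Private Heavy Hitters

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine, up to a factor $1+o(1)$, how frequent an item must be before it can be discovered under local differential privacy. With $n$ users, a domain of size $d$, privacy parameter $\epsilon$ and failure probability $\beta$, the threshold is

$$\Delta^*=\frac{\sqrt n}{\sinh(\epsilon/2)}\left(\sqrt{2\ln\frac d\kappa}+\sqrt{2\ln\frac\kappa\beta}\right),\qquad \kappa=\sqrt n\,\sinh(\epsilon/2).$$

The formula holds in both the high and the low privacy regime, for polynomial as well as exponentially large domains. Below $\Delta^*$ no protocol can output a short list containing all heavy hitters, even with unlimited interaction. Above $\Delta^*$ one message per user suffices. For $\beta\ge n^{-O(1)}$ an efficient protocol, RankHist, attains the threshold. At constant $\epsilon$ it uses $O(1)$ bits per user, $\tilde O(1)$ user time and $\tilde O(n)$ server time.

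## 1 Introduction

In the heavy hitters problem, a server wants to learn which strings are popular among $n$ users, and it has no dictionary of candidates. Under local differential privacy (LDP), the users randomize everything they send. Google and Apple have deployed protocols of this kind [9, 1]. A deployment needs to know how rare a string it can discover, and whether more communication, interaction or computation would let it discover rarer ones. We answer both questions, asymptotically exactly.

**Heavy hitters in the local model.** Hsu, Khanna and Roth [13] gave early upper and lower bounds. For $\epsilon\le1$, Bassily and Smith [3] showed that the optimal error has order $\sqrt{n\log d}/\epsilon$. Our starting point is the work of Bassily, Nissim, Stemmer and Thakurta [2], whose protocols TreeHist and Bitstogram achieve optimal or nearly optimal order with $\tilde O(n)$ server time and $\tilde O(1)$ user time. Bun, Nelson and Stemmer [5] then obtained the optimal order in $\beta$, and Wu and Wirth [23] matched it for $\beta\ge n^{-O(1)}$ without error correcting codes. Liu and Mahdavifar [19] used soft decoding of polar codes under approximate privacy. These works do not determine the threshold beyond its order of magnitude. A constant factor lost in the threshold is paid quadratically in the number of users.

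**Frequency oracles.** More is known about estimating the frequency of a *given* item. The variance $n/\sinh^2(\epsilon/2)$ is attained by several mechanisms [22, 24, 11, 10], and exact optimality results are available for mean squared error; see [20]. Canonne and Gentle [7] study $\ell_\infty$ error for large $\epsilon$. However, finding heavy hitters by querying such an oracle on every item takes time at least $d$. It is also unclear that doing so is optimal. For a single item known in advance, randomized response has a quarter of the above variance, so a server might gain by narrowing its search interactively. For other tasks, repeatedly querying the same users saves exponentially many samples [15].

**Our contributions.** We prove that the threshold is $(1+o(1))\Delta^*$ for the class of all fully interactive protocols, and that an efficient non-interactive protocol attains it. Thus, to first order, interaction, long messages and exhaustive search give no advantage. Two special cases illustrate the formula.

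- For constant $\epsilon$ and $\beta$, the optimal worst-case error of a succinct histogram, the quantity studied in [3, 2], is
$$(1+o(1))\,\frac{\sqrt n}{\sinh(\epsilon/2)}\left(\sqrt{\ln(d^2/n)}+\sqrt{\ln n}\right).$$
- For long strings, meaning $\ln d\gg\ln(n/\beta)$, finding every string held by an $\alpha$ fraction of the users takes $(2+o(1))\ln d\,/\,(\alpha\sinh(\epsilon/2))^2$ users.

| Performance metric | Bitstogram [2] | Bun et al. [5] | RankHist |
|---|---|---|---|
| Server time | $\tilde O(n)$ | $\tilde O(n)$ | $\tilde O(n)$ |
| Server processing memory | $\tilde O(\sqrt n)$ | $\tilde O(\sqrt n)$ | $\tilde O(n^{1/2+\delta})$ |
| User time | $\tilde O(1)$ | $\tilde O(1)$ | $\tilde O(1)$ |
| Communication/user | $O(1)$ | $O(1)$ | $O(1)$ |
| Threshold divided by the optimum | $O(\sqrt{\log(1/\beta)})$ | $O(1)$ | $1+\delta$ |

Table 1: Comparison for constant $\epsilon$ and $n^{-O(1)}\le\beta\le1/2$. The constant $\delta>0$ is arbitrarily small, and $\tilde O$ hides powers of $\log(nd)$.

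**Elements of the constructions.** Like [3, 2], we hash items into buckets and encode them. The server, however, makes no decision about any single code symbol. It ranks the possible symbols at each position and decodes a Reed–Solomon code from these rankings. With high probability it outputs exactly the list that a scan of the whole domain would output. The decoder builds on the hidden-derivative method of Brakensiek, Chen, Putterman, Zhang and Zheng [4], with multiplicities that depend on reliability as in Koetter and Vardy [16]. The list recovery theorem of Jeronimo [14] concerns input lists of constant size. Ours are polynomially large in the field size, so we prove the version we need.

The lower bound hides the heavy hitters among many *decoys*, items slightly too rare to be found reliably. Privacy limits the average information about the decoys on every individual transcript. Hence no adaptive strategy can favor all borderline items at once. The change of measure that follows is in the spirit of sphere-packing bounds [21]. A sum of two square roots also governs support recovery in the Gaussian sequence model [6].

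**Limitations.** The results are asymptotic and concern pure LDP. Our decoder needs extremely large $n$, and we do not propose it for deployment. For $\beta=n^{-\omega(1)}$ we attain the threshold only by exhaustive search.

## 2 Background and Preliminaries

### 2.1 Definitions and Notation

**Items and lists:** User $i\in[n]$ holds $v_i\in\mathcal V=[d]$, where $d\ge2$, and $f(v)=|\{i:v_i=v\}|$. A protocol has *list size* $L$ if it always outputs at most $L$ items. It is *$(\Delta,\beta)$-complete* if, on every input, with probability at least $1-\beta$ its list contains all $v$ with $f(v)\ge\Delta$. A *succinct histogram* also gives an estimate $\hat f(v)$ for each listed item and sets $\hat f(v)=0$ elsewhere. Its error is $\max_v|\hat f(v)-f(v)|$.

**Parameters:** Throughout,

$$\sigma=\frac{\sqrt n}{\sinh(\epsilon/2)},\quad \kappa=\frac n\sigma,\quad r=\sqrt{2\ln\frac d\kappa},\quad \rho=\sqrt{2\ln\frac\kappa\beta},\quad \Delta^*=\sigma(r+\rho).$$

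**Definition 2.1.** For a constant $c\in(0,1)$, the parameters $(n,d,\epsilon,\beta)$ are *$c$-admissible* if
$$\beta\le1-c,\qquad d\ge\kappa n^c,\qquad n^c\ln(d/\beta)\le\min\{\sigma^2,\kappa^2\}.$$

With polynomial slack, these conditions say that the domain is larger than the list and that $\ln(d/\beta)\ll\Delta^*\ll n$. They allow $\epsilon$ to range from nearly $n^{-1/2}$ to nearly $\ln n$.

We always take $n$ sufficiently large in terms of the fixed constants, and $o(1)$ is uniform over admissible parameters. Note that $r^2+\rho^2=2\ln(d/\beta)$ and $e^\epsilon\le2+4\sinh^2(\epsilon/2)=2+4\kappa/\sigma$. Admissibility therefore gives

$$n^{c/2}\le\sigma,\kappa\le n,\qquad r^2,\rho^2\ge c\ln n,\qquad r+\rho\le2n^{-c/2}\min\{\sigma,\kappa\},\qquad \frac{e^\epsilon(r+\rho)}\kappa\le12n^{-c/2}.\tag{1}$$

### 2.2 Local Differential Privacy

In a *fully interactive* protocol the server may query any user any number of times. Each answer depends on the user's item, her private coins and the history. The transcript $\omega$ consists of all messages, the public coins and the output; we take it to be discrete. The protocol is *$\epsilon$-LDP* if changing one item changes the probability of every transcript by a factor of at most $e^\epsilon$.

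The users' private coins are independent, so transcript probabilities factor. This standard fact also underlies the interactive lower bounds of [8]. For every possible transcript there are positive numbers $Q_i(\omega\mid v)$ with

$$\Pr[\omega\mid v_1,\dots,v_n]=\prod_iQ_i(\omega\mid v_i),\qquad Q_i(\omega\mid v)\le e^\epsilon Q_i(\omega\mid v')\ \text{ for all }v,v'.\tag{2}$$

Our own protocols are non-interactive. As in [2], they use public randomness, which is not charged to the server's memory.

### 2.3 Polynomial Differential Equations

The Hasse derivatives of a polynomial $F$ are defined by $F(X+Z)=\sum_iF^{[i]}(X)Z^i$. For $Q\in\mathbb F_q[X,Y_0,\dots,Y_D]$, write $Q[F]=Q(X,F,F^{[1]},\dots,F^{[D]})$.

**Theorem 2.2** (Kopparty [17, Theorem 4.3], as restated in [4]). *Let $q$ be prime and $D<k\le q$. Suppose that $Q\ne0$ has degree less than $q$ in each $Y_i$, and $(1,k-1,\dots,k-D-1)$-weighted degree less than $q^2$. Then all $F$ of degree less than $k$ with $Q[F]=0$ can be found in time $q^{O(D+1)}$.*

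### 2.4 Tools from Probability

A binomial or hypergeometric variable with mean $\mu$ falls below $(1-\gamma)\mu$ with probability at most $e^{-\gamma^2\mu/2}$. A sum of independent indicators with mean at most $\mu$ reaches $m$ with probability at most $(e\mu/m)^m$. We also use a classical variance bound.

**Lemma 2.3.** *A random variable with values in $[a,e^\epsilon a]$, $a>0$, and mean $\mu$ has variance at most $\mu^2\sinh^2(\epsilon/2)$.*

*Proof.* Since $\mathbb E[(e^\epsilon a-X)(X-a)]\ge0$, the variance is at most $(e^\epsilon a-\mu)(\mu-a)$. The maximum of this expression over $a$ is $\mu^2(e^\epsilon-1)^2/(4e^\epsilon)$. $\square$

## 3 Our Results

### 3.1 The Threshold

**Theorem 3.1.** *Fix $c\in(0,1)$ and $\delta\in(0,1/2)$. For all $c$-admissible parameters with $n$ sufficiently large:*

1. *No $\epsilon$-LDP protocol with list size at most $\kappa\,(d/\kappa)^{\delta/12}$ is $((1-\delta)\Delta^*,\beta)$-complete, even if it is fully interactive.*
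2. *Some non-interactive $\epsilon$-LDP protocol with list size $O(n/\Delta^*)$ is $((1+\delta)\Delta^*,\beta)$-complete.*

Since $n/\Delta^*=o(\kappa)$, the lower bound permits polynomially longer lists than the upper bound uses. Informally, $\sigma r$ is the level that an estimate must exceed for the list to be short. The further margin $\sigma\rho$ ensures that no heavy hitter falls below that level. Item 2 is proved in Section 4.2, and item 1 in Section 5.

### 3.2 The RankHist Protocol

**Theorem 3.2.** *In the setting of Theorem 3.1, suppose also that $\beta\ge n^{-1/c}$. Then RankHist is a non-interactive $\epsilon$-LDP protocol with list size $O(n/\Delta^*)$ such that, with probability at least $1-\beta$:*

1. *Every $v$ with $f(v)\ge(1+\delta)\Delta^*$ is listed.*
2. *Every listed $v$ satisfies $|\hat f(v)-f(v)|\le\big(1+\delta+64e^\epsilon f(v)/n\big)\Delta^*$.*

*Each user sends $\epsilon\log_2e+O(1)$ bits and runs in time $\mathrm{polylog}(nd)$. The server spends $\mathrm{polylog}(n)$ time per report. Its remaining time and its processing memory are $O(e^{3\epsilon}n^\delta\kappa\sqrt{\ln d})$.*

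Writing down $n/\Delta^*$ items already takes $\Theta(\kappa\sqrt{\ln d})$ bits.

### 3.3 Worst-Case Error

**Corollary 3.3.** *Fix $\epsilon>0$ and $\beta,c\in(0,1)$, and let $n^{1/2+c}\le d\le\exp(n^{1-c})$. Among $\epsilon$-LDP protocols that output a succinct histogram with at most $\sqrt n$ entries, the least error that can be guaranteed with probability $1-\beta$ is*
$$(1+o(1))\,\frac{\sqrt n}{\sinh(\epsilon/2)}\left(\sqrt{\ln(d^2/n)}+\sqrt{\ln n}\right).$$

*Proof.* The parameters are admissible for a smaller constant, and the displayed quantity is $(1+o(1))\Delta^*$. A histogram with error less than $\Delta$ lists every item of frequency at least $\Delta$, so Theorem 3.1 gives the lower bound.

For the upper bound, fix a small $\delta$ and run RankHist with parameters $(1-\delta)\epsilon$ and $\beta/2$. All errors are $O(\Delta^*)=o(n)$. An item with estimate at most $\delta n$ has $f(v)\le2\delta n$, so its error is at most $(1+O(\delta))\Delta^*$. Every other item lies in the fixed set $\{v:f(v)\ge\delta n/2\}$, of size at most $2/\delta$.

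Re-estimate these items with ExplicitHist, run in parallel with privacy parameter $\delta\epsilon\le1$. By [2, Lemma 6.1], its error on that set is at most $\frac3{\delta\epsilon}\sqrt{n\ln(16/(\delta\beta))}=o(\Delta^*)$ with probability $1-\beta/2$. Since $\delta$ is arbitrary, the result follows. $\square$

## 4 Locally Private Heavy Hitters via Rank Decoding: The RankHist Protocol

Fix a constant $\gamma\le1/100$, small in terms of $\delta$. The notations $O(\gamma)$ and $O(\sqrt\gamma)$ hide absolute constants. Set

$$\tilde\sigma=\sigma\sqrt{1+3\gamma},\qquad \zeta=\frac{32e^\epsilon(r+\rho)}\kappa=\frac{32e^\epsilon\Delta^*}n.$$

By (1), $\zeta=o(1)$.

### 4.1 A Local Randomizer: CellRnd

The randomizer is a variant of optimized local hashing [22], with linear hash functions as in [11, 10]. Choose a prime $g$ with $(e^\epsilon+1)/\gamma\le g\le2(e^\epsilon+1)/\gamma$. Let $A\subset\mathbb F_g$ be an interval of size $\lceil g/(e^\epsilon+1)\rceil$, and put

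$$p=\frac{|A|}g,\qquad p'=\frac{pe^\epsilon}{pe^\epsilon+1-p},\qquad \psi(z)=\frac{\mathbf 1[z\in A]-p}{p'-p}.$$

We work with $N$ *positions*, a set $\mathbb F_g^t$ of *buckets*, and a set $\Sigma$ of *symbols*. A *cell* is a triple $(j,b,s)$ of a position, a bucket and a symbol. A *track* is a pair $(b,F)$, where $F$ maps positions to symbols; it passes through the cells $(j,b,F(j))$. Each user holds a track. The *load* $\mu(j,b,s)$ is the number of users whose track passes through the cell, divided by $N$.

---
**Algorithm 1** CellRnd

**Public randomness:** For each user $i$, independently and uniformly, a position $j_i$, a vector $w_i\in\mathbb F_g^t$, and a function $u_i:\Sigma\to\mathbb F_g$. Let $H_i(b,s)=\langle w_i,b\rangle+u_i(s)$.

1. User $i$, holding $(b_i,F_i)$, draws $z_i\in\mathbb F_g$, giving weight $e^\epsilon$ to points of $A$ and weight $1$ to the others.
2. She sends $y_i=H_i(b_i,F_i(j_i))+z_i$.
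3. The server's estimate for a cell is $a(j,b,s)=\sum_{i:\,j_i=j}\psi(y_i-H_i(b,s))$.

---

The probabilities of any two values of $z_i$ are within a factor $e^\epsilon$, so CellRnd is $\epsilon$-LDP. Every protocol below calls it at most once per user and is therefore $\epsilon$-LDP too.

For a set $\Gamma$ of cells, let $a(\Gamma)$ and $\mu(\Gamma)$ be the sums of their estimates and loads.

**Lemma 4.1.** *Let $m$ be a constant. Suppose that at each position $\Gamma$ has at most $m$ cells, and that these have distinct symbols. Then for $0<x\le2(r+\rho)$ and either choice of sign,*
$$\Pr\big[\pm(a(\Gamma)-\mu(\Gamma))\ge\zeta\mu(\Gamma)+m\tilde\sigma x\big]\le e^{-mx^2/2}.$$

*Proof.* We have $\mathbb E\psi(z_i)=1$. At a uniform point, $\psi$ has mean $0$ and variance
$$\nu=\frac{p(1-p)}{(p'-p)^2}=\frac{(1+\chi)^2}{4\chi}\cdot\frac{\sigma^2}n,\qquad\text{where }\chi=\frac{pe^\epsilon}{1-p}.$$
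Since $1\le p(e^\epsilon+1)\le1+\gamma$, we get $1\le\chi\le\frac{1+\gamma}{1-\gamma}$, and so $n\nu\le(1+\gamma)\sigma^2$. Moreover $B=\max|\psi|$ satisfies $B^2\le\nu/(p(1-p))\le16e^\epsilon\sigma^2/n$.

Condition on $j_i$ and let $s_i=F_i(j_i)$. Then
$$y_i-H_i(b,s)=z_i+\langle w_i,b_i-b\rangle+u_i(s_i)-u_i(s).\tag{3}$$
For cells with distinct symbols these variables are mutually independent, because each cell with $s\ne s_i$ has its own uniform summand $u_i(s)$. Each of them is uniform, except that the user's own cell gives $z_i$.

Let $Z_i$ be the contribution of user $i$ to $a(\Gamma)$. It follows that
$$\sum_i\mathbb EZ_i=\mu(\Gamma),\qquad\sum_i\mathbb EZ_i^2\le mn\nu+B^2\mu(\Gamma),\qquad|Z_i|\le mB.$$
Take $\theta=\pm x/\tilde\sigma$. Then $|\theta|B^2\le\zeta$, and $|\theta|=o(1)$ by (1), so $|\theta|B=o(1)$. We use $e^y\le1+y+(1+\gamma)y^2/2$ for small $|y|$, and independence across users, to obtain
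$$\ln\mathbb Ee^{\theta(a(\Gamma)-\mu(\Gamma))}\le\theta^2B^2\mu(\Gamma)+\tfrac12(1+\gamma)^2m\theta^2\sigma^2\le|\theta|\zeta\mu(\Gamma)+\tfrac12mx^2.$$
Markov's inequality finishes the proof. $\square$

### 4.2 Warmup: Exhaustive Search

*Proof of Theorem 3.1, item 2.* Use one position, one bucket and $\Sigma=\mathcal V$. Cells are then items, and loads are frequencies. By (3), the estimates $a(v)$ are independent. List the items with
$$a(v)\ge\tau_0:=\tilde\sigma\big(r+\gamma(r+\rho)\big)+2\gamma\Delta^*,$$
truncating the list to length $2n/(\gamma\Delta^*)$.

At most $n/(\gamma\Delta^*)$ items have frequency above $\gamma\Delta^*$. By Lemma 4.1, each other item passes with probability at most $(\kappa/d)e^{-\gamma^2(r+\rho)^2/2}$. Let $m_0=\lceil n/\Delta^*\rceil$, so that $m_0\ge\kappa/(r+\rho)\ge n^{c/2}/2$. The probability that at least $m_0$ of these items pass is at most
$$\big(e(r+\rho)e^{-\gamma^2(r+\rho)^2/2}\big)^{m_0}\le e^{-\rho^2/2}\le\beta/2.$$
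Outside this event no truncation occurs.

An item of frequency at least $(\tau_0+\tilde\sigma\rho)/(1-\zeta)=(1+O(\gamma))\Delta^*$ fails to pass with probability at most $e^{-\rho^2/2}=\beta/\kappa$. There are at most $\kappa/2$ such items. $\square$

### 4.3 Short Items

In this subsection we assume $d\le n^C$ and $\beta\ge n^{-C}$ for a constant $C$. We need the following decoder, whose proof is in Appendix A.

**Lemma 4.2** (Decoding from ranks). *Let $q$ be a sufficiently large prime and $q/\ln q\le k\le q$. Given a bijection $R_j:\mathbb F_q\to\{1,\dots,q\}$ for each $j\in\mathbb F_q$, one can find in time $2^{O(q)}$ all $F\in\mathbb F_q[X]$ of degree less than $k$ with*
$$\sum_{j\in\mathbb F_q}\ln\frac q{R_j(F(j))}\ \ge\ k\ln q+9q\ln\ln q.\tag{4}$$

**Global parameters:** Choose integer constants
$$J\ge\frac{2(C+4)}\gamma,\qquad m\ge\frac{C+4}{\gamma c},\qquad\Lambda\ge\frac{\max\{(J+m)(C+5),\,8Cm\}}\gamma.$$
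Let $q$ be a prime between $\Lambda\ln n/\ln\ln n$ and twice that value. Then
$$q\ln q\ge(1-o(1))\Lambda\ln n,\qquad q\ln\ln q=o(\ln n),\qquad 2^{O(q)}=n^{o(1)}.$$
Both the positions and the symbols are the elements of $\mathbb F_q$. The number of buckets $M=g^t$ is the least power of $g$ that is at least $\kappa n^\gamma$; by (1), $M\le n^3$. Set
$$k=\lceil\log_q(d/\kappa)\rceil,\qquad T=\lceil\gamma q\rceil,\qquad x_0=(1+\gamma)r,\qquad\tau=\tilde\sigma x_0+3\gamma\Delta^*.$$

**Encoding:** Since $d\le Mq^k$, we can write an item as a pair $v=(v',v'')$, where $v'\in\mathbb F_g^t$ and $v''\in\mathbb F_q[X]$ has degree less than $k$. Let $\varphi$ be a $J$-wise independent hash function from such polynomials to $\mathbb F_g^t$. For a bucket $b$, let $G_b$ be the polynomial whose coefficients are the base-$q$ digits of the index of $b$. The track of $v$ is $(h(v),F_v)$, where
$$h(v)=v'+\varphi(v''),\qquad F_v=v''+X^kG_{h(v)}.$$
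The map $v\mapsto F_v$ is injective. Every $F_v$ has degree less than $k_1=k+\lceil\log_qM\rceil\le(C+5)q/\Lambda$. Hence distinct items have the same symbol at fewer than $k_1$ positions, and
$$(J+m)k_1\le T.\tag{5}$$
Also $k\ge c\ln n/\ln q\ge q/\ln q$, so Lemma 4.2 applies.

**Scores:** The *score* of a track is the sum of the $q-T$ smallest among its $q$ cell estimates. Discarding the largest estimates removes the effect of very frequent items in the same bucket. Write $\mathrm{sc}(v)$ for the score of the track of $v$, and let $\hat f(v)=\frac q{q-T}\,\mathrm{sc}(v)$.

---
**Algorithm 2** ShortHist

**Public randomness:** The function $\varphi$ and the randomness of CellRnd.

1. Run CellRnd on the users' tracks, and compute all cell estimates.
2. For each bucket $b$ and position $j$, let $R_j$ rank the symbols $s$ in decreasing order of $a(j,b,s+j^kG_b(j))$.
3. For each bucket $b$, apply Lemma 4.2 to these rankings. Each returned polynomial $v''$ gives a candidate $(b-\varphi(v''),v'')$.
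4. Return the candidates $v\in\mathcal V$ with $\mathrm{sc}(v)\ge\tau$, together with $\hat f(v)$. Truncate the list to length $2n/(\gamma\Delta^*)$.

---

**Lemma 4.3.** *With probability at least $1-\beta$:*

1. *ShortHist lists exactly the items of $\mathcal V$ whose score is at least $\tau$.*
2. *Every $v$ with $f(v)\ge(1+O(\gamma))\Delta^*$ is listed and has $\hat f(v)\ge(1-\zeta)f(v)-(1+5\gamma)\sigma\rho$.*
3. *Every $v\in\mathcal V$ has $|\hat f(v)-f(v)|\le\zeta f(v)+(1+5\gamma)\sigma\sqrt{2\ln(d/\beta)}$.*

*Proof.* Call $v$ *large* if $f(v)\ge\sigma n^{-\gamma/2}$. We describe three events, each of which fails with probability $o(\beta)$.

> **Event $E_1$ (over $\varphi$):** Every bucket has at most $J$ large items, and its other items have total frequency at most $\sigma$.

Any $i\le J$ distinct items all land in a given bucket with probability at most $M^{-i}$. (If two share $v''$, the probability is zero.) There are at most $\kappa n^{\gamma/2}$ large items, so a given bucket receives at least $J$ of them with probability at most $n^{-\gamma J/2}$.

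Next, expand the $J$-th power of the total frequency of the bucket's other items. The $i$-th factor is either a new item or one of at most $i-1$ earlier ones. The expectation is therefore at most
$$\prod_{i=1}^J\Big(\frac nM+(i-1)\sigma n^{-\gamma/2}\Big)\le J!\,\big(\sigma n^{-\gamma/2}\big)^J.$$
By Markov's inequality and a union bound, $E_1$ fails with probability at most $M(1+J!)n^{-\gamma J/2}=o(\beta)$. From now on, fix a $\varphi$ satisfying $E_1$.

Call a cell *overloaded* if its load exceeds $2\gamma\Delta^*/q$. Since $\sigma\le\gamma\Delta^*$, each pair $(j,b)$ has at most $J$ overloaded cells. Likewise, the track of an item with $f(v)\le\gamma\Delta^*$ has at most $Jk_1$ overloaded cells, because each of them lies on the track of another large item in its bucket.

Given $m$ tracks, call a position *spoiled* for one of them if its cell there is overloaded, or if another of the $m$ tracks has the same symbol there. We claim that

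$$\text{if each track has at most $T$ spoiled positions, then }\Pr[\text{all $m$ scores are}\ge\tau]\le e^{-mx_0^2/2}.\tag{6}$$

Indeed, let $\Gamma$ consist of $q-T$ unspoiled cells from each track. Then $(1+\zeta)\mu(\Gamma)\le3m\gamma\Delta^*$, while the event in (6) implies $a(\Gamma)\ge m\tau$. So Lemma 4.1 gives (6). We also note that $d^{-4}\le e^{-x_0^2/2}\le(\kappa/d)n^{-2\gamma c}$.

> **Event $E_2$ (over the randomness of CellRnd):** Fewer than $\kappa n^{-\gamma c}$ items have both $f(v)\le\gamma\Delta^*$ and $\mathrm{sc}(v)\ge\tau$.

By (5), the bound (6) applies to any $m$ distinct items of frequency at most $\gamma\Delta^*$. So the $m$-th factorial moment of the count in $E_2$ is at most $(\kappa n^{-2\gamma c})^m$. Hence $E_2$ fails with probability at most $(2n^{-\gamma c})^m=o(\beta)$.

> **Event $E_3$ (over the randomness of CellRnd):** In every bucket $b$, the fraction $\pi_b$ of all $q^q$ tracks $(b,F)$ that score at least $\tau$ is at most $(\kappa/d)n^{-\gamma c}$.

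The moment $\mathbb E\pi_b^m$ is the probability that $m$ independent uniform tracks in bucket $b$ all score at least $\tau$. Given the other tracks, the positions of any one track are spoiled independently, each with probability at most $(J+m)/q$. By (6),
$$\mathbb E\pi_b^m\le e^{-mx_0^2/2}+m2^q\Big(\frac{J+m}q\Big)^T.$$
The second term is at most $n^{-\gamma\Lambda/2}\le d^{-4m}$, and hence at most the first. By Markov's inequality, $E_3$ fails with probability at most $2Mn^{-\gamma cm}=o(\beta)$.

*Item 1.* Suppose $\mathrm{sc}(v)\ge\tau$, and let $b=h(v)$. At any position, replace the symbol of $v$ by one ranked at least as high. This cannot decrease the score. Thus at least $\prod_jR_j(v''(j))$ tracks in bucket $b$ score at least $\tau$. By $E_3$,
$$\sum_j\ln\frac q{R_j(v''(j))}\ge\ln\frac1{\pi_b}\ge(k-1)\ln q+\gamma c\ln n\ge k\ln q+9q\ln\ln q.$$
So the decoder returns $v''$, and $v$ is a candidate. Since $r+\rho=O(\sqrt{\ln n})$, we have $\kappa n^{-\gamma c}\le n/\Delta^*$. By $E_2$, no truncation occurs.

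*Items 2 and 3.* Fix $v$ and $0<x\le2(r+\rho)$. Any $q-T$ cells on the track of $v$ have total load at least $\frac{q-T}qf(v)$. By $E_1$ and (5), some $q-T$ of them have total load at most $\frac{q-T}q(f(v)+\sigma)$. Apply the lower tail of Lemma 4.1 to all such sets of cells, and the upper tail to this particular one. Except with probability $(2^q+1)e^{-x^2/2}$,
$$(1-\zeta)f(v)-\frac{q\,\tilde\sigma x}{q-T}\le\hat f(v)\le(1+\zeta)(f(v)+\sigma)+\frac{q\,\tilde\sigma x}{q-T}.$$
For item 3, use $x=(1+\gamma)\sqrt{2\ln(d/\beta)}$ for all $d$ items. For item 2, use $x=(1+\gamma)\rho$ for the at most $\kappa$ items with $f(v)\ge\Delta^*$. The total failure probability is at most $(2^q+1)\beta(d^{-2\gamma}+\kappa^{-2\gamma})=o(\beta)$, and the stated bounds on $\hat f$ follow. Finally, $\mathrm{sc}(v)\ge\tau$ holds as soon as
$$f(v)\ge\frac q{q-T}\cdot\frac{\tau+(1+\gamma)\tilde\sigma\rho}{1-\zeta}=(1+O(\gamma))\Delta^*.\qquad\square$$

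**Runtime and processing memory.** For each $(j,s)$, the server keeps a table counting the users with $j_i=j$ according to the pair $(w_i,\,y_i-u_i(s))$. A report updates $q$ counters.

To compute $a(j,b,s)$ for every $b$, the server needs the counts of the values $y_i-u_i(s)-\langle w_i,b\rangle$. It obtains them as in the fast Fourier transform, replacing the coordinates of $w$ by those of $b$ one at a time. Step $l$ replaces a table $\mathsf T$ by
$$\mathsf T'(\dots,b_l,\dots;z)=\sum_{w_l\in\mathbb F_g}\mathsf T(\dots,w_l,\dots;z+w_lb_l).$$
This takes $O(q^2tg^2M)$ operations in total. Decoding takes time $M2^{O(q)}$. Apart from reading the reports, time and memory are therefore at most $e^{3\epsilon}\kappa n^{\gamma+o(1)}$. A user runs in time $\mathrm{polylog}(n)$ and sends $\lceil\log_2g\rceil$ bits.

### 4.4 The Full Protocol

Long items are cut into pieces, which are linked by a hashed name; compare [1, 18, 5]. Each piece is much longer than the name, so the names cost only a factor $1+O(\sqrt\gamma)$. Set
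$$\lambda=\lceil(3+1/c)\log_2n\rceil,\qquad P=\lfloor\gamma\log_2d/\lambda\rfloor.$$
If $P=0$, then $d\le n^{O(1)}$. In that case RankHist is ShortHist, and Theorem 3.2 follows from Lemma 4.3.

Otherwise, split each item into $P$ pieces of $\lceil\lceil\log_2d\rceil/P\rceil$ bits. Let $d'$ be the number of pairs consisting of a $\lambda$-bit name and a piece. Let $n'=\lfloor n/P\rfloor$ and $\beta'=\beta/n$. Primed quantities refer to the parameters $(n',d',\epsilon,\beta')$, and $\Delta'$ is their threshold.

---
**Algorithm 3** RankHist

**Public randomness:** A pairwise independent function $\mathrm{name}:\mathcal V\to\{0,1\}^\lambda$, and $P$ random disjoint groups of $n'$ users.

1. In group $l$, run ShortHist on the pairs $(\mathrm{name}(v_i),\,l\text{-th piece of }v_i)$.
2. Keep the listed pairs whose estimate exceeds $(1+5\gamma)\sigma'\sqrt{2\ln(d'/\beta')}$.
3. For each name that has exactly one kept pair in every group, return the concatenation of the pieces and the sum of the estimates.

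---

*Proof of Theorem 3.2.* We have $P\le\ln d\le n^{1-c}$, so $n'\ge n^c/2$. Also $\lambda/\gamma\le(\log_2d)/P\le2\lambda/\gamma$ and $\kappa'/\beta'\le n^2/\beta\le2^\lambda$. Hence $d'$ and $1/\beta'$ are polynomial in $n'$, and
$$\frac{\ln d}P\le\ln\frac{d'}{\beta'}\le(1+3\gamma)\frac{\ln d}P,\qquad\ln\frac{\kappa'}{\beta'}\le\gamma\,\frac{\ln d}P.$$
Moreover $d'\ge n^3$ and $\min\{\sigma'^2,\kappa'^2\}\ge n^c\ln d/(2P)$. So the primed parameters are $c/2$-admissible, and Lemma 4.3 applies.

Put $\Delta_0=\sigma\sqrt{2\ln d}/P$. Since $\sigma'=(1-o(1))\sigma/\sqrt P$ and $1/\beta\le d$,
$$\sigma'\sqrt{2\ln(d'/\beta')}=(1\pm O(\gamma))\Delta_0,\qquad\sigma'\rho'\le\sqrt\gamma\,\Delta_0,\qquad P\Delta_0\le\Delta^*\le2P\Delta_0.\tag{7}$$
In particular, $\Delta'=(1\pm O(\sqrt\gamma))\Delta_0$.

Except with probability $o(\beta)$, the following three statements hold.

- The items held by users have distinct names, because $n^22^{-\lambda}\le\beta/n$.
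- The conclusions of Lemma 4.3 hold in every group, because $P\beta'\le\beta n^{-c}$.
- Every $v$ with $f(v)\ge\Delta^*$ occurs at least $(1-\gamma)f(v)n'/n$ times in every group. This follows from the hypergeometric tail bound, because $\Delta_0\ge n^{c/2}$.

By item 3 of Lemma 4.3, every kept pair is held by some user of its group. So in each group a name has at most one kept pair, and every returned string is some user's item. If $f(v)\ge(1+O(\sqrt\gamma))\Delta^*$, then by (7) and item 2 of Lemma 4.3 all $P$ pairs of $v$ are listed and kept. Hence $v$ is returned.

The true counts of the pairs of a returned item $v$ sum to $f(v)$, up to the fewer than $P=o(\Delta^*)$ unused users. Summing item 3 of Lemma 4.3 over the groups bounds the error by $(1+O(\gamma))\Delta^*+\zeta'f(v)$. Here $\zeta'=32e^\epsilon\Delta'/n'\le64e^\epsilon\Delta^*/n$.

The list has size $O(n'/\Delta')=O(n/\Delta^*)$. The server's time after reading the reports, and its memory, are at most $Pe^{3\epsilon}\kappa'n^{\gamma+o(1)}\le e^{3\epsilon}n^{2\gamma}\kappa\sqrt{\ln d}$. Taking $\gamma$ to be a small multiple of $\delta^2$ proves the theorem. $\square$

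## 5 A Lower Bound for Fully Interactive Protocols

*Proof of Theorem 3.1, item 1.* Let $\gamma=\delta/6$. Suppose that an $\epsilon$-LDP protocol with list size $L\le\kappa(d/\kappa)^{\gamma/2}$ is $((1-6\gamma)\Delta^*,\beta)$-complete.

**The input distribution.** Let $\rho_0=\rho$ if $\rho\ge\gamma r$, and let $\rho_0=0$ otherwise. Set
$$\alpha=\frac{(1-4\gamma)r}\kappa,\qquad\alpha'=\frac{(1-4\gamma)(r+\rho_0)}\kappa,\qquad K=\Big\lfloor\frac{1-\gamma}\alpha\Big\rfloor,\qquad K'=\Big\lfloor\frac\gamma{\alpha'}\Big\rfloor.$$
By (1), $\alpha,\alpha'=o(1)$. Draw $K$ *decoys* $\theta_1,\dots,\theta_K$ and $K'$ *targets* independently and uniformly from $\mathcal V$, and let $\theta$ denote the whole tuple. Each user independently picks each decoy with probability $\alpha$, each target with probability $\alpha'$, and a fixed item with the remaining probability. Let $\mathbb P$ be the joint law of $(\theta,\omega)$.

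We have $n\alpha'\ge(1-5\gamma)\Delta^*$, and $\Delta^*\ge n^{c/2}\rho^2/2$ by (1). So an item picked with probability $\alpha'$ has frequency below $(1-6\gamma)\Delta^*$ with probability at most $e^{-\gamma^2\Delta^*/4}\le(\beta/\kappa)^2$. Since $K'+1\le\kappa$, completeness has the following consequence. Whenever at most $K'+1$ designated items are each picked with probability $\alpha'$,

$$\Pr[\text{some designated item is not listed}]\le\beta+\beta/\kappa\le\min\{2\beta,\,1-c/2\}.\tag{8}$$

**Changing one decoy.** For $-\alpha\kappa\le z\le r+\rho$, define $\mathbb P_z$ by adding $z/\kappa$ to the probability of decoy 1 and subtracting $z/(\kappa(K-1))$ from that of each other decoy. All probabilities remain nonnegative.

Fix $(\theta,\omega)$ and use the factorization (2). Let $Q_{ik}=Q_i(\omega\mid\theta_k)$, and let $\bar Q_i$ be its average over $k\in[K]$. Let $m_i$ be the mean of $Q_i(\omega\mid v)$ when $v$ is picked as under $\mathbb P$. Then $m_i\ge K\alpha\bar Q_i$, and
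$$\frac{\mathbb P_z(\theta,\omega)}{\mathbb P(\theta,\omega)}=\prod_{i=1}^n(1+z\xi_{i1}),\qquad\text{where }\ \xi_{ik}=\frac K{K-1}\cdot\frac{Q_{ik}-\bar Q_i}{\kappa m_i}.\tag{9}$$
Privacy gives $|\xi_{ik}|\le4e^\epsilon/\kappa$, so $|z\xi_{ik}|=o(1)$ by (1).

**Every transcript neglects some decoys.** Let $U_k=\sum_i\xi_{ik}^2$. For each user $i$, apply Lemma 2.3 to $Q_{ik}$ with $k$ uniform in $[K]$. Since $\kappa^2=n\sinh^2(\epsilon/2)$, for *every* $(\theta,\omega)$ we get
$$\frac1K\sum_kU_k\le\Big(\frac K{K-1}\Big)^2\frac{n\sinh^2(\epsilon/2)}{\kappa^2(K\alpha)^2}=\frac{1+o(1)}{(1-\gamma)^2}.$$
Call decoy $k$ *neglected* if $U_k\le(1-2\gamma)^{-2}$. Since $1-2\gamma\le(1-\gamma)^2$, Markov's inequality shows that at least $\gamma K$ decoys are always neglected.

The law $\mathbb P$ and the event that all targets are listed are both invariant under permuting the decoys. So (8) gives
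$$\mathbb P[\text{decoy 1 is neglected and all targets are listed}]\ge\gamma c/2.$$

Let $S=\sum_i\xi_{i1}$. For $z=\pm1$, the product in (9) has expectation 1 under $\mathbb P$ and is at least $e^{zS-U_1}$. Hence $\mathbb P[\,|S|>s,\ U_1\le2\,]\le2e^{2-s}$. Choose a constant $s$ that makes this at most $\gamma c/4$.

> **Event $W$ (over $\theta$ and $\omega$):** Decoy 1 is neglected, $|S|\le s$, and all targets are listed.

We have shown that $\mathbb P[W]\ge\gamma c/4$. We now show that $\mathbb P[W]=o(1)$.

Let $x\in\{r,\rho\}$ and $|z|=(1-4\gamma)x$. Recall that $x\to\infty$, and that $1-4\gamma\le(1-2\gamma)^2$. On $W$, equation (9) gives
$$\ln\frac{\mathbb P(\theta,\omega)}{\mathbb P_z(\theta,\omega)}\le|z|s+(1+o(1))\frac{z^2U_1}2\le(1-\gamma)\frac{x^2}2.\tag{10}$$

**Case 1: $\theta_1$ is listed.** Take $z=-(1-4\gamma)r$. Under $\mathbb P_z$ nobody picks decoy 1, so $\theta_1$ is independent of the list. By (10),
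$$\mathbb P[W,\ \theta_1\text{ listed}]\le\Big(\frac d\kappa\Big)^{1-\gamma}\frac Ld\le\Big(\frac d\kappa\Big)^{-\gamma/2}=o(1).$$

**Case 2: $\theta_1$ is not listed.** Take $z=(1-4\gamma)\rho_0$. Under $\mathbb P_z$, decoy 1 is picked with probability $\alpha'$, so it is exchangeable with the $K'$ targets. For each of these $K'+1$ entries of $\theta$, consider the event that it is the only one of them not listed. These events are disjoint and equally likely, and by (8) their union has probability at most $2\beta$. Therefore
$$\mathbb P_z[W,\ \theta_1\text{ not listed}]\le\frac{2\beta}{K'+1}\le\frac{2\beta(r+\rho_0)}{\gamma\kappa}.$$
If $\rho_0=0$, then $\mathbb P_z=\mathbb P$, and this bound is $o(1)$ by (1). Otherwise $r+\rho\le2\rho/\gamma$. Using (10) and $e^{\rho^2/2}=\kappa/\beta$,
$$\mathbb P[W,\ \theta_1\text{ not listed}]\le e^{(1-\gamma)\rho^2/2}\cdot\frac{4\beta\rho}{\gamma^2\kappa}=\frac{4\rho}{\gamma^2}\,e^{-\gamma\rho^2/2}=o(1).$$

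The two cases give $\mathbb P[W]=o(1)$, a contradiction. $\square$

## A Missing Proofs for Section 4

### A.1 Proof of Lemma 4.2

The substitution below and the weighted set of monomials come from [4]; see also the exposition [12]. We let the number of derivatives be almost as large as $q$, which calls for a different count of monomials. Notation in this appendix is local. Set
$$\ell=\lceil\ln q\rceil,\qquad D=\lfloor q/\ell^3\rfloor,\qquad u=D\ell,\qquad W=Du,\qquad R_0=D/\ell^5.$$

**Counting exponent vectors.** The *weight* of $e\in\mathbb Z_{\ge0}^D$ is $\sum_iie_i$. Let $p(w)$ count the vectors of weight exactly $w$, and $P(w)$ those of weight at most $w$. Both functions vanish for $w<0$. Both are nondecreasing, since we can increase $e_1$.

Summing the weights of all vectors of weight $w$ gives
$$w\,p(w)=\sum_{i=1}^D\sum_{t\ge1}i\,p(w-ti)\le D\,P(w-1).$$
For the inequality, bound $i\,p(w-ti)$ by the sum of $p$ over the $i$ consecutive integers starting at $w-ti$. It follows that $P(w)\le(1+D/w)P(w-1)$, and so for every integer $m\ge0$,
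$$P(W+m)\le\exp(m/u)\,P(W).\tag{11}$$

Now let $e$ be uniform among the vectors of weight at most $W$. Then $\mathbb Ee_i=\sum_{t\ge1}P(W-ti)/P(W)$. Comparing blocks of $i$ consecutive values of $P$ in both directions gives
$$i\,\mathbb Ee_i\le\mathbb Ee_1\le i\,\mathbb Ee_i+i.$$
Averaging the second inequality over $i\le D$ yields $\mathbb Ee_1\le u+D$. The first then yields
$$\mathbb E\sum_ie_i\le(u+D)(1+\ln D)\le u(\ln q+1).$$
Let $\mathcal B$ be the set of vectors of weight at most $W$ with $\sum_ie_i\le u(\ln q+2)$. By Markov's inequality, $|\mathcal B|\ge P(W)/(2\ell)$.

**Interpolation.** We look for $Q$ in the span of the monomials
$$X^aY_0^{e_0}Y_1^{e_1}\cdots Y_D^{e_D},\qquad0\le a<qu,\quad0\le e_0<u,\quad(e_1,\dots,e_D)\in\mathcal B.$$
This space has dimension at least $qu^2P(W)/(2\ell)$. Its elements have total degree in the $Y_i$ at most $u(\ln q+3)<q$. Their $(1,k,\dots,k)$-weighted degree is less than $u(k\ln q+4q)$, which is less than $q^2$.

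For each pair $(j,s)$, set $m_{j,s}=\max\{0,\lfloor u\ln(R_0/R_j(s))\rfloor\}\le u\ell$. We require that the polynomial
$$Q\Big(j+Z,\ \ s-\sum_{i=1}^D(-Z)^iY_i+Z^{D+1}V,\ \ Y_1,\dots,Y_D\Big)\tag{12}$$
in the variables $Z,V,Y_1,\dots,Y_D$ be divisible by $Z^{m_{j,s}}$. These are homogeneous linear conditions on $Q$.

If a monomial $Z^hV^bY^e$ occurs in (12), then $b\le h/(D+1)$, and $e$ has weight at most $W+h$. By (11), a pair of rank $R\le R_0$ therefore imposes at most
$$u\ell\cdot2\ell^2\cdot(R_0/R)\,P(W)$$
conditions. Pairs of larger rank impose none. Since $\sum_{R\le R_0}1/R\le\ell$, the total number of conditions is at most
$$2qu\ell^4R_0P(W)=2qu^2P(W)/\ell^2.$$
For large $q$ this is less than the dimension of the space, so a nonzero $Q$ exists. Since $P(W)\le(W+1)^D$, linear algebra finds one in time $q^{O(D)}$.

**Every polynomial satisfying (4) is a solution.** Suppose that $F$ has degree less than $k$ and $F(j)=s$. Taylor expansion at $j+Z$ gives $s=\sum_{i\ge0}(-Z)^iF^{[i]}(j+Z)$. So $F(j+Z)$ equals the second argument in (12), for $Y_i=F^{[i]}(j+Z)$ and a suitable polynomial $V(Z)$. Consequently $Q[F]$ vanishes to order at least $m_{j,s}$ at $j$.

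If $F$ satisfies (4), then, using $q/R_0\le2\ell^8$,
$$\sum_jm_{j,F(j)}\ge u\big(k\ln q+9q\ln\ln q-q\ln(2\ell^8)\big)-q\ge u(k\ln q+4q)>\deg Q[F].$$
Hence $Q[F]=0$. Theorem 2.2 finds all solutions of this equation in time $q^{O(D)}\le2^{O(q)}$, and we keep those that satisfy (4). $\square$
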